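# Measuring dependence with optimal power and equitability

Claude

*Autonomous unpublished manuscript*

## Abstract

To rank the relationships in a large data set, one would like a measure of dependence that gives the same score to noisy functional relationships with the same $R^2$. One would also like it to obey the data processing inequality and to yield a powerful independence test. These goals have been treated as competitors, and the equitability of leading measures on non-linear relationships has been assessed mainly by simulation.

In this paper, we show that the three goals can be met together. For additive noise of any given unimodal shape, we prove that a measure of dependence can obey the data processing inequality and equal $R^2$ on every noisy functional relationship if and only if the noise has unbounded support. The measure is explicit. For Gaussian noise there is also a symmetric solution, the Jeffreys information, and we show that it is the only one among smooth $F$-informations.

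We then determine the best equitability attainable from $n$ observations when the function has bounded variation and the noise is log-concave. For rank statistics, which include $\mathrm{MIC}_e$, we find the optimum together with its leading constant. Under Gaussian noise the worst-case uncertainty in $R^2$ is $(1+o(1))K^2/(8\log n)$, where $K$ bounds the range of the function in standard deviations. A statistic that also uses the data values achieves order $n^{-1/2}$. Both of our statistics converge to the new measure under every distribution, and both detect dependence at the parametric rate.

## 1 Introduction

When a data set contains more significant associations than anyone can follow up, the associations must be ranked. Reshef et al. [12] proposed that the statistic used for ranking should be *equitable*: its value on a noisy functional relationship should reflect the $R^2$ of the relationship and not the shape of the function. Their maximal information coefficient was later given a population value $\mathrm{MIC}_*$ and an efficient estimator $\mathrm{MIC}_e$ [14]. The evidence for its equitability is empirical, and [14] closes by asking for a theory of equitability in the large-sample limit.

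The proposal met two objections. The first is structural. Kinney and Atwal [8] proved that no non-trivial measure is a function of $R^2$ when the noise may depend arbitrarily on $f(X)$. They argued that one should require instead the *data processing inequality* (DPI), which mutual information satisfies and MIC does not. Murrell et al. [9] observed that $R^2$ is not identifiable in so large a model, and that the impossibility disappears when the noise is restricted. This leaves open whether the two notions are compatible in the ordinary model $Y=f(X)+\sigma Z$. There is reason for doubt, because the DPI forces invariance under monotone transformations of $Y$, and such transformations change $R^2$.

The second objection is statistical. MIC has low power against independence [16], and a trade-off between power and equitability has been observed empirically [13]. For this reason [14] recommends one statistic for testing and another for ranking.

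Here we answer both objections for additive noise in the response. We first prove three results about the large-sample limit.

1. For unimodal noise with unbounded support, an explicit measure of dependence, the *equivalent-shift coefficient* $\mathrm{ESC}_*$, satisfies the DPI in both variables and equals $R^2$ for every function, design and noise level. For bounded noise, every invariant measure is as inequitable as possible (Theorem 1).
2. For Gaussian noise, exactly one smooth $F$-information, up to scale, is a function of $R^2$. It is the Jeffreys information rather than the mutual information (Theorem 2).
3. The shape of the noise cannot be left unspecified. No measure satisfying the DPI is even roughly equitable for Gaussian and Laplace noise together (Proposition 1).

We then turn to finite samples, where equitability is measured by the length of the interpretable intervals of [15]. We construct a rank-based lower confidence bound for $\mathrm{ESC}_*$ that is valid and consistent for every distribution (Theorem 3). Its worst-case equitability is the best possible among all rank statistics, including the leading constant (Theorem 4). A small correction gives optimal rates for estimating $R^2$ away from 1 and for detecting dependence (Theorem 5). The optimum for rank statistics is only logarithmic in $n$, but an estimator of the same measure that looks beyond the ranks attains $n^{-1/2}$ (Theorem 6).

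Matching $R^2$ alone is easy. The correlation ratio does so, and the $G^2$ statistic of [18] is built around estimating quantities of that kind. These are not invariant, however, and the correlation ratio can vanish under dependence. The invariant measures in use, such as mutual information, the Hellinger correlation [6] and Chatterjee's coefficient [3], are not functions of $R^2$. To our knowledge, no earlier measure was shown both to satisfy the DPI and to be perfectly equitable over all functions.

Several of our ingredients come from earlier work. Ansari et al. [1] construct measures by averaging a convex discrepancy between two conditional laws, and obtain the DPI in the predictor from Jensen's inequality. We follow their template with a different discrepancy, which for Gaussian noise is the index $d'$ of signal detection theory [7]. The identity behind the Jeffreys information is due to Palomar and Verdú [10]; the uniqueness statement is our addition. The device of equipartitioning one axis and optimizing the other is from [14]. Mann–Whitney comparisons of conditional laws appear in [5], and the difference-based estimator in Section 5.3 is von Neumann's [17].

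## 2 Preliminaries

A *measure of dependence* $\varphi$ assigns to the law of each pair $(X,Y)$ of real random variables a number in $[0,1]$ that is zero exactly under independence. It is *invariant* if it is unchanged by strictly increasing transformations of either variable. It satisfies the *DPI* if $\varphi(\tilde X,Y)\le\varphi(X,Y)$ for every Markov chain $\tilde X-X-Y$, and $\varphi(X,\tilde Y)\le\varphi(X,Y)$ for every Markov chain $X-Y-\tilde Y$. The DPI implies invariance, as well as the self-equitability of [8]. Logarithms are natural.

Let $\nu$ be a law with density $g$ and variance 1. We write $\mathcal Q_\nu$ for the set of pairs $(X,Y)$ with
$$Y=f(X)+\sigma Z,$$
where $Z\sim\nu$ is independent of $X$, $\sigma>0$, and $f(X)$ has finite variance. The signal-to-noise ratio and the $R^2$ of such a relationship are
$$S=\frac{\operatorname{Var}f(X)}{\sigma^2},\qquad R^2=\frac{S}{1+S}.$$
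We often use the *two-level relationship* $T_\nu(p,d)$, in which $X$ is uniform on $[0,1]$ and $Y=d\,\mathbf 1\{X\le p\}+Z$. It has $S=p(1-p)d^2$.

At a finite sample size some restriction on $f$ is needed, since rapid oscillation cannot be told from noise. Fix $2\le K\le V$. We let $\mathcal Q_\nu(K,V)$ consist of the relationships with $X$ uniform on $[0,1]$ for which
$$\sup f-\inf f\le K\operatorname{sd}f(X),\qquad \text{(total variation of }f)\le V\operatorname{sd}f(X).$$
Our statistics use only the ranks of $X$, so any other continuous design reduces to this one. Ties are always broken at random. A *rank statistic* is a function of the ranks of the two coordinates, possibly with independent randomization.

We quantify equitability as in [15]. Fix $\alpha\in(0,1)$ and a statistic $\hat\varphi$ of a sample of size $n$. The *reliable interval* at $x$ is the smallest interval $[u,v]$ such that $\mathbf P(\hat\varphi<u)\le\alpha/2$ and $\mathbf P(\hat\varphi>v)\le\alpha/2$ for all relationships in $\mathcal Q_\nu(K,V)$ with $R^2=x$. We define
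$$W_n(\hat\varphi)=\sup\{|x-x'|:\text{the reliable intervals at }x\text{ and }x'\text{ intersect}\}.$$
This is the worst-case length of an interpretable interval, so smaller is better. Our lower bounds rest on the following observation.

**Lemma 2.1.** *Suppose the laws of $\hat\varphi$ under two relationships in $\mathcal Q_\nu(K,V)$ are at statistical distance less than $1-\alpha$. Then the reliable intervals at their values of $R^2$ intersect.*

*Proof.* Otherwise let $v$ be the right endpoint of the lower interval. The event $\{\hat\varphi\le v\}$ has probability at least $1-\alpha/2$ under one relationship and at most $\alpha/2$ under the other. ∎

## 3 The population equivalent-shift coefficient $\mathrm{ESC}_*$

In this section we define the new measure and determine for which unimodal noise laws equitability and the DPI are compatible. We then consider symmetric measures, and finally ask whether one measure can serve several noise shapes.

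### 3.1 Defining $\mathrm{ESC}_*$

The signal-to-noise ratio is half the mean squared shift between two randomly chosen conditional laws of $Y/\sigma$. A shift is not an invariant quantity, but the *overlap* of two laws is:
$$O(P,Q)=\inf_A\{P(A)+Q(A^c)\}.$$
The overlap is one minus the statistical distance. Our plan is to recover the shift from the overlap.

For $d\ge0$, let $H(d)$ be the overlap between $\nu$ and its translate by $d$, so that $H(d)=\int\min\{g(y),g(y-d)\}\,dy$.

**Lemma 3.1.** *Let $g$ be unimodal with unbounded support. Then $H$ is a convex, strictly decreasing bijection from $[0,\infty)$ to $(0,1]$, and*
$$H(d)=\min_t\{\nu((t,\infty))+\nu((-\infty,t-d])\}.\tag{1}$$
*If $g$ is log-concave, then $\Lambda=-\log H$ is convex, and $\Lambda(v)-\Lambda(u)\ge\|g\|_\infty(v-u)$ for $0\le u\le v$.*

*Proof.* Each level set $\{g>u\}$ is an interval, say of length $\lambda(u)$. Integrating over levels gives
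$$H(d)=\int_0^\infty(\lambda(u)-d)_+\,du.$$
Thus $H$ is convex and continuous, with $H(0)=1$ and $H(\infty)=0$. It is positive because $\lambda$ is unbounded, and so it is strictly decreasing.

Let $y_0$ be a mode. The difference $g(y)-g(y-d)$ is non-negative for $y<y_0$, non-increasing on $(y_0,y_0+d)$, and non-positive for $y>y_0+d$. It therefore changes sign once, which gives (1).

If $g$ is log-concave, then $\min\{g(y),g(y-d)\}$ is log-concave in $(y,d)$. Marginals of log-concave functions are log-concave [11], so $\Lambda$ is convex. Its slope at 0 is $-H'(0+)=\|g\|_\infty$. ∎

**Definition 3.2.** Let $\nu$ be as in Lemma 3.1, and put $H^{-1}(0)=\infty$. Given any pair $(X,Y)$, let $P_x$ be the conditional law of $Y$ given $X=x$, and let $X'$ be an independent copy of $X$. We define
$$S_*(X,Y)=\tfrac12\,\mathbf E\Big[H^{-1}\big(O(P_X,P_{X'})\big)^2\Big],\qquad \mathrm{ESC}_*(X,Y)=\frac{S_*(X,Y)}{1+S_*(X,Y)},$$
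with $\mathrm{ESC}_*=1$ when $S_*=\infty$.

The infimum defining $O$ may be restricted to finite unions of intervals with rational endpoints, so the integrand is measurable. For Gaussian noise, $H(d)=2\Phi(-d/2)$, where $\Phi$ is the standard normal distribution function.

### 3.2 Equitability and the data processing inequality

**Theorem 1.** *Let $\nu$ have a unimodal density.*

1. *If the support of $\nu$ is unbounded, then $\mathrm{ESC}_*$ is a measure of dependence, satisfies the DPI, and equals $R^2$ on all of $\mathcal Q_\nu$.*
2. *If the support of $\nu$ is bounded, then for every $\varepsilon>0$ there is a family in $\mathcal Q_\nu$ on which $R^2$ takes every value in $(\varepsilon,1)$ and every invariant measure is constant.*

*Proof.* For the first part, $S_*=0$ exactly when $P_X=P_{X'}$ almost surely, which is independence. On $\mathcal Q_\nu$ we have $O(P_x,P_{x'})=H(|f(x)-f(x')|/\sigma)$. Hence $S_*=\mathbf E(f(X)-f(X'))^2/(2\sigma^2)=S$.

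To prove the DPI, let $\psi=(H^{-1})^2$. The inverse of a convex decreasing function is convex and decreasing, and $H^{-1}\ge0$, so $\psi$ is convex and decreasing. Processing $Y$ applies the same Markov kernel to every $P_x$. This cannot decrease overlaps, so it cannot increase $S_*$.

Now let $\tilde X-X-Y$ be a Markov chain, and let $(\tilde X',X')$ be an independent copy of $(\tilde X,X)$. The conditional law of $Y$ given $\tilde X$ is $\tilde P_{\tilde X}=\mathbf E[P_X\mid\tilde X]$. As an infimum of linear functions, $O$ is jointly concave, and so
$$O(\tilde P_{\tilde X},\tilde P_{\tilde X'})\ge\mathbf E[O(P_X,P_{X'})\mid\tilde X,\tilde X'].$$
Applying $\psi$, and then Jensen's inequality, gives $S_*(\tilde X,Y)\le S_*(X,Y)$.

For the second part, let $w$ be the length of the support. For fixed $p$, the relationships $T_\nu(p,d)$ with $d>w$ differ only by an increasing transformation of $Y$. Their signal-to-noise ratios fill $(p(1-p)w^2,\infty)$, and $p$ may be taken arbitrarily small. ∎

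The first part covers Gaussian, Laplace, logistic and finite-variance Student noise, and its proof applies equally when $X$ is a vector. The measure equals 1 on non-constant noiseless functions, and also on relationships such as the circle.

Neither $\mathrm{MIC}_*$ nor mutual information is equitable in this sense. On $T_\nu(p,d)$, both are at most the binary entropy of $p$ (in bits), however close $R^2$ is to 1. On $T_\nu(1/2,d)$, both tend to 1 as $d$ grows. For any $p<1/2$, they therefore rank a fixed noisy relationship above relationships that are arbitrarily close to noiseless.

### 3.3 The symmetric case: the Jeffreys information

Like $R^2$ itself, $\mathrm{ESC}_*$ distinguishes the predictor from the response. The standard symmetric quantities satisfying the DPI are the *$F$-informations* [6, 8],
$$I_F(X,Y)=\int F\Big(\frac{dP_{XY}}{d(P_X\otimes P_Y)}\Big)\,d(P_X\otimes P_Y),$$
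where $F$ is convex, $F(1)=0$, and singular parts are treated in the usual way. Mutual information is the case $F(t)=t\log t$. The *Jeffreys information* $J$ is the case $F(t)=(t-1)\log t$.

Suppose the noise is Gaussian, and rescale so that $\sigma=1$. The log density ratio is then $f(x)y$ plus a function of $x$ plus a function of $y$, all integrable. The quantity $J$ is the difference between its expectations under $P_{XY}$ and under $P_X\otimes P_Y$. The last two terms cancel, leaving
$$J=\operatorname{Cov}(f(X),Y)=S,$$
which is the identity of [10, Theorem 14]. Thus $J/(1+J)$ is a symmetric measure of dependence that satisfies the DPI and equals $R^2$. The next theorem shows that it has no competitors of its kind.

**Theorem 2.** *Let $\nu$ be Gaussian. Let $F$ be convex and twice continuously differentiable on $(0,\infty)$, with $F(1)=0$ and $F''(t)\le C(t^M+t^{-M})$ for some $C$ and $M$. If $I_F$ is a function of $R^2$ on the two-level relationships $T_\nu(p,d)$, then $F(t)=c(t-1)\log t+c'(t-1)$ for constants $c,c'$. In particular, $I_F=cJ$.*

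*Proof.* See Appendix A. ∎

### 3.4 The dependence on the noise shape

The definition of $\mathrm{ESC}_*$ uses the shape of the noise, though not its scale. Some such input is unavoidable.

**Proposition 1.** *For every $\varepsilon>0$ there are a relationship with Gaussian noise and $R^2<\varepsilon$, and a relationship with Laplace noise and $R^2>1-\varepsilon$, such that every measure satisfying the DPI scores the first at least as high as the second.*

*Proof.* Let $(X,Y)$ be the Gaussian relationship $T(p,d)$. The bit $\mathbf 1\{Y>d/2\}$ equals $\mathbf 1\{X\le p\}$ except for an independent error of probability $u=\Phi(-d/2)$.

Let $\nu_0$ be the unit-variance Laplace law, and let $\nu_1$ be its translate by $D=2^{-1/2}\log((1-u)/u)$. The density ratio of these two laws lies between $u/(1-u)$ and $(1-u)/u$. Hence
$$\mu_i=\frac{(1-u)\nu_i-u\nu_{1-i}}{1-2u},\qquad i=0,1,$$
are probability measures, and $(1-u)\mu_i+u\mu_{1-i}=\nu_i$. Drawing $\tilde Y$ from $\mu_i$ when the bit equals $i$ therefore produces the Laplace relationship $T(p,D)$.

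As $d\to\infty$ we have $D\sim d^2/(8\sqrt2)$. With $p=d^{-3}$, the first signal-to-noise ratio tends to 0 and the second to $\infty$. ∎

## 4 Estimating $\mathrm{ESC}_*$ from ranks

From now on, $\nu$ is log-concave with unbounded support, and $n\ge8$. We construct an estimator that is consistent for every distribution, and then show that its equitability cannot be improved by any rank statistic.

### 4.1 The estimator $\mathrm{ESC}_L$

The difficulty is that $H^{-1}$ blows up at 0, so underestimating a small overlap is costly. We therefore use an upper confidence bound for each overlap. Put
$$k=\big\lceil e^{\sqrt{\log n}}\,\big\rceil,\qquad\gamma=23\,k\sqrt{\frac{\log n}{n}}.$$
An *equipartition into $m$ columns* places the point of $x$-rank $i$ in column $\lceil im/n\rceil$. The fraction $\pi_a$ of the points in column $a$ then lies between $1/(2m)$ and $2/m$.

**Definition 4.1.** Equipartition the sample into $k$ columns, and let $\hat P_a$ be the empirical law of the $y$-values in column $a$. Let $\mathcal A_k$ be the family of unions of rows of partitions of the $y$-axis into at most $k$ intervals. Set
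$$\hat O_{ab}=\min_{A\in\mathcal A_k}\{\hat P_a(A)+\hat P_b(A^c)\},\qquad \delta_{ab}=H^{-1}\Big(\min\big\{1,(\hat O_{ab}^{1/2}+\gamma)^2\big\}\Big).$$
We define
$$B=\tfrac12(1-\gamma)_+^4\sum_{a,b}\pi_a\pi_b\,\delta_{ab}^2,\qquad\mathrm{ESC}_L=\frac{B}{1+B}.$$

Each $\hat O_{ab}$ can be found by scanning the $O(n/k)$ points of the two columns in $y$-order. A dynamic program records the number of rows used so far and whether the current row belongs to $A$. This takes time $O(n)$ per pair, so $\mathrm{ESC}_L$ takes time $n^{1+o(1)}$. Here and below, evaluating a fixed function of one variable counts as one step.

**Theorem 3.** *For every distribution of $(X,Y)$, we have $\mathrm{ESC}_L\le\mathrm{ESC}_*$ with probability at least $1-n^{-2}$, and $\mathrm{ESC}_L\to\mathrm{ESC}_*$ almost surely.*

*Proof.* See Appendix B. ∎

### 4.2 The optimal equitability of rank statistics

To see what limits a rank statistic, consider a two-level relationship. Once the jump is so large that the two clouds of points no longer interleave, the ranks say nothing more about its size. This happens at about the shift $b_n$ defined by
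$$H(b_n)=1/n.$$
By Lemma 3.1, $b_n\to\infty$ and $b_n=O(\log n)$. The smallest signal-to-noise ratio at which $\mathcal Q_\nu(K,V)$ allows such a jump is $b_n^2/K^2$. The following theorem shows that, to first order, this is the only obstacle.

**Theorem 4.** *Fix $2\le K\le V$ and $\alpha\in(0,1)$. Then*
$$\inf_{\hat\varphi\text{ a rank statistic}}W_n(\hat\varphi)=(1+o(1))\frac{K^2}{b_n^2},$$
*and $\mathrm{ESC}_L$ attains this value. So does any statistic that always lies in $[\mathrm{ESC}_L,\mathrm{ESC}_L+k^{-1/4}]$.*

*Proof.* See Appendix C. ∎

The estimator does not use $K$, $V$ or $\alpha$, so it is optimal for all of them at once. The lower bound applies in particular to $\mathrm{MIC}$, $\mathrm{MIC}_e$ and Chatterjee's coefficient.

**Corollary.** *The optimal value of $W_n$ among rank statistics is asymptotic to $K^2/(8\log n)$ for Gaussian noise and to $K^2/(2\log^2n)$ for Laplace noise.*

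*Proof.* In these cases $H(d)=2\Phi(-d/2)$ and $H(d)=e^{-d/\sqrt2}$, respectively. ∎

## 5 Power and equitability at the parametric rate

The worst case in Theorem 4 occurs near $R^2=1$. We now show that elsewhere a rank statistic can be far more accurate. Our approach is to use $\mathrm{ESC}_L$ to confine the estimate to a short interval, which guarantees consistency for all distributions. A more efficient estimate then chooses a point within that interval.

### 5.1 The estimator $\mathrm{ESC}_r$

For independent $Z,Z'\sim\nu$, let $h(d)=\mathbf E\operatorname{sign}(d+Z-Z')$. This is an odd increasing bijection from $\mathbb R$ to $(-1,1)$. Put $\chi=(h^{-1})^2$, with $\chi(\pm1)=\infty$.

**Definition 5.1.** For each $m\in\{2,4,8,\dots\}$ with $m\le\sqrt n$, equipartition the sample into $m$ columns. Let $U_{ab}$ be the average of $\operatorname{sign}(Y_j-Y_i)$ over $i$ in column $a$ and $j$ in column $b$, and set
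$$A_m=\tfrac12\sum_{a\ne b}\pi_a\pi_b\,\chi(U_{ab}).$$
Let $\hat m$ be the largest such $m$ with $A_m\ge m^2/n$, or 2 if there is none. We define $\mathrm{ESC}_r$ to be the point of $[\mathrm{ESC}_L,\mathrm{ESC}_L+k^{-1/4}]$ nearest to $A_{\hat m}/(1+A_{\hat m})$, reading $\infty/\infty$ as 1.

The rule for $\hat m$ selects about $\sqrt{nS}$ columns. Weak relationships are thus examined on coarse grids and strong ones on fine grids. One sweep in $y$-order computes all the $U_{ab}$ in time $O(nm)$, so $\mathrm{ESC}_r$ takes time $O(n^{3/2})$.

By Theorems 3 and 4, $\mathrm{ESC}_r$ is consistent for every distribution and has optimal worst-case equitability among rank statistics. It also has the following accuracy.

**Theorem 5.** *Fix $r<1$ and $\beta>0$. There is a constant $C$ such that, for all large $n$ and all relationships in $\mathcal Q_\nu(K,V)$ with $R^2\le r$,*
$$|\mathrm{ESC}_r-R^2|\le C\Big(\sqrt{\frac{R^2}{n}}+\frac1n\Big)\tag{2}$$
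*with probability at least $1-\beta$.*

*Proof.* See Appendix D. ∎

The order of (2) is optimal among all statistics, even if $f$ is known up to a multiplicative constant.

**Proposition 2.** *Suppose $\nu$ has finite Fisher information $\mathcal I$, as Gaussian, Laplace and logistic noise do. For each $r<1$ there is a $c>0$ such that, for any statistic, the reliable intervals at $x<x'\le r$ intersect whenever $\sqrt{x'}-\sqrt x\le c/\sqrt n$.*

*Proof.* Let $f=\pm1$ on the two halves of $[0,1]$, and consider $Y=af(X)+Z$ with $a=\sqrt{x/(1-x)}$. Define $a'$ from $x'$ in the same way. The squared $L^2$ distance between the square roots of the two joint densities is at most $\mathcal I(a'-a)^2/4$. The two samples are therefore at statistical distance at most $\sqrt{n\mathcal I}\,(a'-a)/2$. Since $a$ is a Lipschitz function of $\sqrt x$ for $x\le r$, this is less than $1-\alpha$ when $c$ is small. Lemma 2.1 gives the result. ∎

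### 5.2 Power against independence

Under independence the ranks form a uniformly random permutation, so the null law of $\mathrm{ESC}_r$ does not depend on the marginals. Let $c_n(\alpha)$ be the smallest $c$ with $\mathbf P(\mathrm{ESC}_r>c)\le\alpha$ under this law.

**Corollary.** *The level-$\alpha$ test that rejects when $\mathrm{ESC}_r>c_n(\alpha)$ is consistent against every dependent alternative. For each $\beta>0$ there is a $C'$ such that, for large $n$, it has power at least $1-\beta$ against every relationship in $\mathcal Q_\nu(K,V)$ with $R^2\ge C'/n$.*

*Proof.* Theorem 5 with constant $f$ gives $c_n(\alpha)=O(1/n)$. Consistency now follows from Theorem 3. The power bound follows from (2) when $R^2\le1/2$, and from Lemma C.1 when $R^2>1/2$. ∎

The threshold $1/n$ is the order achieved by Pearson's test against linear alternatives.

The power of any other rank test can also be added at negligible cost in equitability. Let that test have fixed level $\alpha'<\alpha$, put $c=c_n(\alpha-\alpha')$, and consider
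$$\max\big\{\mathrm{ESC}_r,\ (c+1/n)\,\mathbf 1\{\text{the other test rejects}\}\big\}.$$
This statistic differs from $\mathrm{ESC}_r$ by $O(1/n)$. Rejecting when it exceeds $c$ gives a level-$\alpha$ test that rejects whenever the other test does. The construction is in the spirit of power enhancement [4], and it applies for instance to the test based on $\mathrm{TIC}_e$ [14].

### 5.3 Going beyond ranks

One might suspect that the slow rate in Theorem 4 is the price of the DPI. In fact it is the price of discarding the data values. Order the sample by $x$, and let
$$N=1-\frac{\sum_{i<n}(Y_{i+1}-Y_i)^2}{2\sum_i(Y_i-\bar Y)^2},$$
with $N=1$ if the denominator vanishes.

**Definition 5.2.** Let $\mathcal J=[\mathrm{ESC}_L,\mathrm{ESC}_L+k^{-1/4}]$ if $\mathrm{ESC}_L<1-1/b_n$, and let $\mathcal J=[\mathrm{ESC}_L,1]$ otherwise. We define $\mathrm{ESC}_v$ to be $\mathrm{ESC}_r$ if $\mathrm{ESC}_L\le1/2$, and otherwise to be the point of $\mathcal J$ nearest to $N$.

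**Theorem 6.** *For every distribution, $\mathrm{ESC}_v\to\mathrm{ESC}_*$ almost surely. Moreover, $\mathrm{ESC}_v$ satisfies the conclusion of Theorem 5 on the whole of $\mathcal Q_\nu(K,V)$, with no upper limit on $R^2$. In particular, $W_n(\mathrm{ESC}_v)=O(n^{-1/2})$.*

*Proof.* See Appendix E. ∎

By Proposition 2, this order cannot be improved for noise with finite Fisher information. Under Gaussian noise, then, guaranteeing interpretable intervals of length $\varepsilon$ takes order $\varepsilon^{-2}$ observations. Doing so from ranks alone takes $\exp((1+o(1))K^2/(8\varepsilon))$ observations.

## 6 Conclusion

We have shown that, for additive noise in the response, equitability with respect to $R^2$, the data processing inequality and power against independence are compatible. Our contributions are the following.

- A measure of dependence, $\mathrm{ESC}_*$, that is perfectly equitable and satisfies the DPI, together with an exact description of the unimodal noise laws for which such a measure exists.
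- A characterization of the Jeffreys information as the only smooth $F$-information that is a function of $R^2$ under Gaussian noise.
- The optimal worst-case equitability of rank statistics, including its leading constant.
- Estimators that are consistent for every distribution and attain the optimal rates for ranking and for testing simultaneously.

These results place the positions of [8] and [12] on one map. The impossibility identified in [8] is robust: it persists for bounded noise, and, under the DPI, for noise of unknown shape. Within a fixed unimodal shape with unbounded support, however, the goal of [12] can be achieved exactly, by a measure that also meets the requirement of [8].

Several limitations remain. First, we do not treat noise in the predictor, which features in the simulations of [14]. Second, $\mathrm{ESC}_*$ equals 1 whenever a positive fraction of pairs of conditional laws are mutually singular, so the value 1 does not imply a functional relationship. Third, our optimality statements are asymptotic, with $K$ and $V$ fixed. The constants in $k$ and $\gamma$ were chosen for the proofs and are far too conservative at ordinary sample sizes; we make no claim about empirical performance. Finally, the lower bound in Theorem 4 uses jumps, and it would be interesting to know the best rate for rank statistics on Lipschitz functions.

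## Appendix A. Proof of Theorem 2

We expand $I_F$ around relationships in which one level is rare. The first two terms leave only a one-parameter family of candidates besides $J$, and we exclude that family by letting the jump grow.

Subtracting a multiple of $t-1$, we may assume $F'(1)=0$. For a function $u$ on $(0,\infty)$, write $u^*(t)=tu(1/t)$. Let $\tau=d^2$, and let $\ell=e^{dZ-\tau/2}$ with $Z$ standard normal.

**Lemma A.1.** *Let $u$ be continuous and bounded in absolute value by a polynomial in $t$ and $1/t$. If $\mathbf Eu(\ell)=0$ for all $\tau>0$, then $u+u^*=0$.*

*Proof.* We have
$$\mathbf Eu(\ell)=(2\pi\tau)^{-1/2}e^{-\tau/8}\int_0^\infty e^{-z/2}(u+u^*)(e^z)\,e^{-z^2/(2\tau)}\,dz.$$
The integral is a Laplace transform in the variable $z^2$, so $u+u^*$ vanishes on $(1,\infty)$. The identity $(u+u^*)^*=u+u^*$ gives the rest. ∎

*Expansion at small $p$.* Put $q=1-p$ and $w=1+p(\ell-1)$. On $T_\nu(p,d)$,
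$$I_F=\mathbf E\big[p\,wF(\ell/w)+q\,F^*(w)\big].$$
Let $\kappa(t)=tF'(t)-F(t)$. The derivative of $wF(\ell/w)$ in $w$ is $-\kappa(\ell/w)$. Also $F^*(1)=(F^*)'(1)=0$ and $(F^*)''(1)=F''(1)$. Taylor's theorem therefore gives, as $p\to0$,
$$I_F=p\,\mathbf EF(\ell)+p^2\,\mathbf E\big[\tfrac12F''(1)(\ell-1)^2-(\ell-1)\kappa(\ell)\big]+o(p^2).\tag{3}$$
Dominated convergence applies here because $w$ and $\ell/w$ lie between 1 and $\ell$, and $\ell$ has moments of all positive and negative orders.

By hypothesis, $I_F=G(pq\tau)$ for some function $G$. Taking $\tau=1$ in (3) shows that $G(v)=cv+av^2+o(v^2)$ as $v\to0$, for some $c$ and $a$.

Let $F_0(t)=F(t)-c(t-1)\log t$, with corresponding function $\kappa_0$. Since $J=S$, we have $I_{F_0}=G_0(pq\tau)$ with $G_0(v)=av^2+o(v^2)$. The expansion (3) is linear in $F$, so it holds for $F_0$. We must show that $F_0=0$.

*Solving for $F_0$.* Comparing the terms of order $p$ gives $\mathbf EF_0(\ell)=0$ for all $\tau$. By Lemma A.1, $F_0^*=-F_0$, and hence $F_0''(1)=0$. Comparing the terms of order $p^2$ then gives
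$$\mathbf E[(\ell-1)\kappa_0(\ell)]=-a\tau^2.$$
Define
$$\mu(t)=4(1+t)\log^2t-8(t-1)\log t.$$
Then $\mu^*=\mu$ and $\mathbf E\mu(\ell)=2\tau^2$. Lemma A.1, applied to $(t-1)\kappa_0(t)+\tfrac a2\mu(t)$, yields
$$(t-1)\big(\kappa_0(t)-\kappa_0(1/t)\big)=-a\mu(t).$$
Since $\kappa_0(1/t)=-(F_0^*)'(t)=F_0'(t)$, this says that
$$\frac{d}{dt}\,\frac{F_0(t)}{t-1}=-a\,\frac{\mu(t)}{(t-1)^3},\qquad t\ne1.\tag{4}$$
Moreover, $F_0(t)/(t-1)\to0$ as $t\to1$.

*Excluding $a\ne0$.* The function $\mu$ is positive for $t\neq1$ and is $O((t-1)^4)$ near 1. Hence $\zeta=\int_1^\infty\mu(t)(t-1)^{-3}dt$ is positive and finite. By (4), $F_0(t)/t\to-a\zeta$ as $t\to\infty$. Since $F_0^*=-F_0$, it follows that $F_0(0+)=a\zeta$.

Fix $p$ and let $\tau\to\infty$. The density ratio in the definition of $I_{F_0}$ is bounded by $\max\{1/p,1/q\}$. Under the product of the marginals, it converges in law to the values $1/p$, $1/q$ and $0$ with probabilities $p^2$, $q^2$ and $2pq$. Therefore
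$$\lim_{v\to\infty}G_0(v)=p^2F_0(1/p)+q^2F_0(1/q)+2pq\,a\zeta.$$
The left side does not depend on $p$, while the right side is $a\zeta p+o(p)$ as $p\to0$. Thus $a=0$, and (4) gives $F_0=0$. ∎

## Appendix B. Proof of Theorem 3

Breaking ties at random amounts to replacing each variable by its randomized probability integral transform. The original variable is a function of the transform, and the transform is generated from the original with independent randomness. By the DPI, $S_*$ is unchanged. We may therefore assume that both marginals are uniform on $[0,1]$.

Let $I_1,\dots,I_k$ be intervals that partition $[0,1]$ and contain the respective columns of the sample. Let $w_a$ be the length of $I_a$, and let $P_a$ be the law of $Y$ given $X\in I_a$. For a set $A$, write
$$e_{ab}(A)=P_a(A)+P_b(A^c),\qquad\hat e_{ab}(A)=\hat P_a(A)+\hat P_b(A^c).$$
Our first step is a deviation bound that remains useful for very small overlaps.

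**Lemma B.1.** *There is an event $\mathcal E_n$ of probability at least $1-n^{-2}$ on which, for all $a,b$ and all $A\in\mathcal A_k$,*
$$|\sqrt{w_a}-\sqrt{\pi_a}|\le\gamma\sqrt{\pi_a},\qquad\big|\sqrt{e_{ab}(A)}-\sqrt{\hat e_{ab}(A)}\big|\le\gamma.$$

*Proof.* We use the relative deviation inequalities of Vapnik and Chervonenkis, in the form of [2, Theorem 5.1]. Let $P$ and $P_n$ be the true and empirical measures, and suppose a class of sets has at most $s$ traces on any $2n$ points. Put $t^2=4(\log s+\log(4/\delta))/n$. Then each of the inequalities
$$P(C)-P_n(C)\le t\sqrt{P(C)},\qquad P_n(C)-P(C)\le t\sqrt{P_n(C)}$$
holds for all $C$ in the class with probability at least $1-\delta$. Together they imply $|\sqrt{P(C)}-\sqrt{P_n(C)}|\le t$.

We apply this to the sets $I\times A$, with $I$ an interval and $A\in\mathcal A_k$. Here $s\le(2n+1)^{2k+2}$. With $\delta=1/(2n^2)$, we get $t^2\le32k\log n/n$, and so $4t\sqrt k\le\gamma$.

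Taking $A=[0,1]$ gives the first claim, since $\pi_a\ge1/(2k)$. For the second, note that if $0\le u\le v$ and $v,v'>0$, then
$$|u/v-u'/v'|\le(|u-u'|+|v-v'|)/v'.$$
Hence $|\sqrt{P_a(A)}-\sqrt{\hat P_a(A)}|\le2t/\sqrt{\pi_a}\le2t\sqrt{2k}$. The same bound holds for $P_b(A^c)$, and the triangle inequality in $\mathbb R^2$ finishes the proof. ∎

*The confidence bound.* On $\mathcal E_n$, evaluating $e_{ab}$ at the set that attains $\hat O_{ab}$ gives $O(P_a,P_b)\le(\hat O_{ab}^{1/2}+\gamma)^2$. Thus $\delta_{ab}\le H^{-1}(O(P_a,P_b))$. Since also $(1-\gamma)_+^2\pi_a\le w_a$, we obtain
$$B\le\tfrac12\sum_{a,b}w_aw_b\,H^{-1}(O(P_a,P_b))^2\le S_*.$$
The last step is the DPI for the map that sends $X$ to its interval. It holds for every partition, and so in particular for our random one.

*Consistency.* By the Borel–Cantelli lemma, $\mathcal E_n$ almost surely holds for all large $n$. Fix such an outcome. Then $\max_aw_a\to0$.

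Let $a(x)$ be the index of the interval containing $x$. By the Lebesgue differentiation theorem, for almost every $x$ we have $P_{a(x)}(A)\to P_x(A)$ for every finite union $A$ of intervals with rational endpoints. Each such $A$ belongs to $\mathcal A_k$ for large $n$, and $\gamma\to0$. Lemma B.1 therefore gives, for almost every $(x,x')$,
$$\limsup_n\hat O_{a(x)a(x')}\le O(P_x,P_{x'}).$$
It follows that $\liminf_n\delta_{a(x)a(x')}\ge H^{-1}(O(P_x,P_{x'}))$.

For large $n$, Lemma B.1 also gives
$$B\ge\frac12\Big(\frac{1-\gamma}{1+\gamma}\Big)^4\iint\delta_{a(x)a(x')}^2\,dx\,dx'.\tag{5}$$
By Fatou's lemma, $\liminf B\ge S_*$. Since $B\le S_*$ eventually, we conclude that $B\to S_*$. ∎

## Appendix C. Proof of Theorem 4

We first show that $\mathrm{ESC}_L$ tracks $R^2$ up to a saturation level and stays near or above that level thereafter. We then show that no rank statistic can see past that level.

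For large $n$, define $d_n$ by $H(d_n)=k\gamma^2$, and put
$$v_n=d_n^2/K^2,\qquad r_n=v_n/(1+v_n).$$
Since $1/n\le k\gamma^2=n^{-1+o(1)}$, we have $d_n\le b_n$ and $\Lambda(d_n)=(1-o(1))\Lambda(b_n)$. Convexity of $\Lambda$ gives $\Lambda(d_n)\le(d_n/b_n)\Lambda(b_n)$. Hence $d_n\sim b_n$, and
$$1-r_n=(1+o(1))K^2/b_n^2.\tag{6}$$

**Lemma C.1.** *There is a constant $C$ such that, for all large $n$ and all relationships in $\mathcal Q_\nu(K,V)$, on the event $\mathcal E_n$ we have*
$$\min\{R^2,r_n\}-C/\sqrt k\le\mathrm{ESC}_L\le R^2.$$

*Proof.* The upper bound was proved in Appendix B. For the lower bound we may assume $S>0$. The estimator is invariant, so we work with $Y/\sigma=s(X)+Z$, where $s=f/\sigma$.

Let $[l_a,u_a]$ be the smallest closed interval containing $s(I_a)$, and let $\omega_a=u_a-l_a$. Then $\omega_a\le K\sqrt S$ and $\sum_a\omega_a\le V\sqrt S$. Let $\Delta_{ab}$ be the distance between $[l_a,u_a]$ and $[l_b,u_b]$, and put $\theta=\min\{1,\sqrt{v_n/S}\}$. Then $\theta\Delta_{ab}\le d_n$.

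*Bounding one shift.* Suppose $u_a\le l_b$. For $A=(t+u_a,\infty)$ we have
$$e_{ab}(A)\le\nu((t,\infty))+\nu((-\infty,t-\Delta_{ab}]).$$
By (1), some half-line $A$ therefore satisfies $e_{ab}(A)\le H(\Delta_{ab})\le H(\theta\Delta_{ab})$. The case $u_b\le l_a$ is symmetric. If the intervals intersect, the empty set satisfies the same bound.

Since $H(\theta\Delta_{ab})\ge k\gamma^2$, Lemma B.1 gives
$$(\hat O_{ab}^{1/2}+\gamma)^2\le\big(H(\theta\Delta_{ab})^{1/2}+2\gamma\big)^2\le H(\theta\Delta_{ab})\,e^{4/\sqrt k}.$$
Thus $\Lambda(\delta_{ab})\ge\Lambda(\theta\Delta_{ab})-4/\sqrt k$. By Lemma 3.1, $\delta_{ab}\ge\theta\Delta_{ab}-C/\sqrt k$.

*Averaging.* For $x\in I_a$ and $x'\in I_b$, it follows that
$$\theta|s(x)-s(x')|\le\delta_{ab}+\theta(\omega_a+\omega_b)+C/\sqrt k.$$
Take norms in $L^2([0,1]^2)$. The left side has norm $\theta\sqrt{2S}$, and $\sum_aw_a\omega_a^2\le8KVS/k$ for large $n$. Using (5) and $\gamma\le1/\sqrt k$, we obtain
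$$\sqrt B\ge(1-\varepsilon)\sqrt{\min\{S,v_n\}}-\varepsilon,\qquad\varepsilon=C/\sqrt k.$$
The increasing map $u\mapsto u^2/(1+u^2)$ is 1-Lipschitz on $[0,\infty)$, and replacing $u$ by $(1-\varepsilon)u$ lowers it by at most $2\varepsilon$. This proves the lemma. ∎

*The upper bound.* Let $\hat\varphi$ lie in $[\mathrm{ESC}_L,\mathrm{ESC}_L+k^{-1/4}]$. Once $n^{-2}\le\alpha/2$, Lemma C.1 shows that its reliable interval at $x$ is contained in
$$[\min\{x,r_n\}-C/\sqrt k,\ x+k^{-1/4}].$$
If the intervals at $x<x'$ intersect, then $x'-x\le1-r_n+C/\sqrt k+k^{-1/4}$. Because $b_n=O(\log n)$, the last two terms are $o(b_n^{-2})$. The upper bound now follows from (6).

*The lower bound.* Choose $p$ with $p(1-p)=1/K^2$, so that every $T_\nu(p,d)$ belongs to $\mathcal Q_\nu(K,V)$. Let $d=(1+1/\sqrt{\log n})\,b_n$. Convexity of $\Lambda$ gives $nH(d)\le e^{-\sqrt{\log n}}$.

For $d'>d$, generate samples from $T_\nu(p,d)$ and $T_\nu(p,d')$ using the same $X_i$ and $Z_i$. Let $t$ attain the minimum in (1). With probability at least $1-nH(d)$, we have $Z_i\le t$ whenever $X_i>p$, and $Z_i+d>t$ whenever $X_i\le p$. On this event the two samples have identical ranks.

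For large $n$, Lemma 2.1 therefore applies to every rank statistic. Letting $d'\to\infty$ gives
$$W_n(\hat\varphi)\ge1-\frac{d^2/K^2}{1+d^2/K^2}=(1-o(1))\frac{K^2}{b_n^2}.\qquad∎$$

## Appendix D. Proof of Theorem 5

We bound the error of $A_m$ for each fixed $m$, and then show that $\hat m$ is within a constant factor of the best choice. Throughout, $S\le S_0=r/(1-r)$, and constants may depend on $\nu$, $K$, $V$ and $r$. Put $s_i=f(X_i)/\sigma$ and $D=K\sqrt S$, so that $|s_i-s_j|\le D$.

*Removing the singularity of $\chi$.* The density of $Z-Z'$ is positive everywhere, since the support of $\nu$ contains a half-line. It is Lipschitz, since $g$ is bounded and has bounded variation. Consequently $\chi'$ is Lipschitz on compact subsets of $(-1,1)$, and $\chi'(0)=0$.

Condition on the $X_i$. The conditional mean $u_{ab}$ of $U_{ab}$ is the average of $h(s_j-s_i)$ over the two columns, so $|u_{ab}|\le h(D)\le C\sqrt S$. The statistic $U_{ab}$ depends on at most $4n/m$ responses, and changing one of them changes it by at most $4m/n$. The Efron–Stein and McDiarmid inequalities give
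$$\operatorname{Var}(U_{ab}\mid X_1,\dots,X_n)\le\frac{16m}{n},\qquad\mathbf P(|U_{ab}-u_{ab}|>t)\le2e^{-nt^2/(32m)}.\tag{7}$$

Fix $u_1$ with $h(K\sqrt{S_0})<u_1<1$. Let $\tilde\chi$ agree with $\chi$ on $[-u_1,u_1]$ and follow its tangent lines outside. Then $\tilde\chi\ge0$ and $\tilde\chi'$ is Lipschitz. Define $\tilde A_m$ by using $\tilde\chi$ in place of $\chi$.

There are $O(n)$ triples $(m,a,b)$, and $m\le\sqrt n$. By (7), $\tilde A_m=A_m$ for all $m$ with probability $1-o(1)$, uniformly over the relationships considered. We therefore work with $\tilde A_m$.

**Lemma D.1.** *For every admissible $m$,*
$$\mathbf E|\tilde A_m-S|\le C\Big(\frac Sm+\frac mn+\sqrt{\frac Sn}\Big).$$

*Proof.* We pass from $S$ to $\tilde A_m$ through
$$S_n=\frac1{2n^2}\sum_{i,j}(s_i-s_j)^2,\qquad\bar A=\frac12\sum_{a\ne b}\pi_a\pi_b\,\chi(u_{ab}).$$

First, $\mathbf ES_n=(1-1/n)S$, and changing one $X_i$ changes $S_n$ by at most $D^2/n$. Hence $\mathbf E|S_n-S|\le CS/\sqrt n\le C\sqrt{S/n}$.

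Next, let $\omega_a$ be the range of the $s_i$ in column $a$, so that $\sum_a\omega_a\le V\sqrt S$. For $a\ne b$, the differences $s_j-s_i$ between the two columns lie in a subinterval of $[-D,D]$ of length $\omega_a+\omega_b$. Since $h$ is increasing, $h^{-1}(u_{ab})$ lies in the same subinterval. Thus
$$|\chi(u_{ab})-(s_j-s_i)^2|\le2D(\omega_a+\omega_b).$$
Within a single column, $(s_j-s_i)^2\le D\omega_a$. Summing gives
$$|\bar A-S_n|\le2D\sum_a\pi_a\omega_a\le4KVS/m.$$

Finally, Taylor's theorem gives
$$\tilde A_m-\bar A=\frac12\sum_{a\ne b}\pi_a\pi_b\,\chi'(u_{ab})(U_{ab}-u_{ab})+\text{remainder}.$$
By (7), the remainder has mean absolute value at most $Cm/n$. The sum has conditional mean zero, and $|\chi'(u_{ab})|\le C\sqrt S$. Changing one response in column $a$ changes the sum by at most
$$\sum_b\pi_a\pi_b\cdot C\sqrt S\cdot\frac{2}{n\pi_a}\le\frac{C\sqrt S}{n}.$$
Its conditional variance is therefore at most $CS/n$. ∎

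*The choice of $\hat m$.* Let $m_*=\max\{2,\sqrt{nS}\}$ and $M=2\max\{1,\sqrt{S_0}\}$. Take a large constant $T\ge2M$.

By Lemma D.1 and Markov's inequality,
$$\mathbf P(\tilde A_m\ge m^2/n)\le C(m_*^2+m)/m^2.$$
Summing over the powers of two above $Tm_*$ gives $\mathbf P(\hat m>Tm_*)\le C/T+o(1)$.

In the other direction, $\hat m\ge m_*/T$ is automatic if $m_*\le2T$. Otherwise $m_*=\sqrt{nS}$, and we take the power of two $m_1\in(m_*/(2M),m_*/M]$. It satisfies
$$2<m_1\le\sqrt n,\qquad m_1>m_*/T,\qquad m_1^2/n\le S/4.$$
By Lemma D.1,
$$\mathbf P(\tilde A_{m_1}<S/4)\le C\Big(\frac1{m_1}+\frac{m_1}{m_*^2}+\frac1{m_*}\Big)\le\frac CT.$$
We can therefore fix $T$ so that $\hat m\in[m_*/T,Tm_*]$ with probability at least $1-\beta/3$ for large $n$.

*Obtaining the result.* This range contains at most $2\log_2T+1$ powers of two. For each of them, the bound in Lemma D.1 is at most $CT(\sqrt{S/n}+1/n)$. Markov's inequality and a union bound show that, for a suitable $C'$,
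$$|A_{\hat m}-S|\le C'\big(\sqrt{S/n}+1/n\big)$$
with probability at least $1-2\beta/3-o(1)$. The map $u\mapsto u/(1+u)$ is 1-Lipschitz and $S\le R^2/(1-r)$, so $A_{\hat m}/(1+A_{\hat m})$ satisfies (2).

For large $n$, Lemma C.1 places $R^2$ in $[\mathrm{ESC}_L,\mathrm{ESC}_L+k^{-1/4}]$ on $\mathcal E_n$. Moving to the nearest point of an interval that contains $R^2$ cannot increase the error. ∎

## Appendix E. Proof of Theorem 6

*Consistency.* We always have $\mathrm{ESC}_L\le\mathrm{ESC}_v\le1$, which settles the case $\mathrm{ESC}_*=1$ by Theorem 3. If $\mathrm{ESC}_*<1$, then almost surely $\mathrm{ESC}_L<1-1/b_n$ for all large $n$. For those $n$, $\mathrm{ESC}_v$ is within $k^{-1/4}$ of $\mathrm{ESC}_L$.

*Accuracy of $N$.* Rescale so that $\operatorname{Var}Y=1$, and hence $\sigma^2=1-R^2$. After ordering by $x$, the $Z_i$ are still independent with law $\nu$, which has a finite fourth moment. Therefore
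$$\frac{\sigma^2}{2n}\sum_{i<n}(Z_{i+1}-Z_i)^2=\sigma^2+O_P(n^{-1/2}),$$
while
$$\frac1{2n}\sum_{i<n}\big(f(X_{i+1})-f(X_i)\big)^2\le\frac{KV}{2n}.$$
By the Cauchy–Schwarz inequality, the cross term is $O_P(n^{-1/2})$. The fourth central moment of $Y$ is bounded in terms of $K$ and $\nu$, so the sample variance is $1+O_P(n^{-1/2})$. Thus $N=R^2+O_P(n^{-1/2})$, uniformly on $\mathcal Q_\nu(K,V)$.

*Combining the estimates.* Work on $\mathcal E_n$ with $n$ large. By (6), $r_n-C/\sqrt k>1-1/b_n$. If $\mathrm{ESC}_L<1-1/b_n$, Lemma C.1 then forces $R^2<r_n$, and so $R^2\le\mathrm{ESC}_L+k^{-1/4}$. In both cases of the definition of $\mathcal J$, it follows that $R^2\in\mathcal J$.

If $\mathrm{ESC}_L>1/2$, then $R^2>1/2$ and $|\mathrm{ESC}_v-R^2|\le|N-R^2|$, which gives (2). If $\mathrm{ESC}_L\le1/2$, then Lemma C.1 forces $R^2\le2/3$, and Theorem 5 with $r=2/3$ gives (2). Taking $\beta=\alpha/2$ yields $W_n(\mathrm{ESC}_v)=O(n^{-1/2})$. ∎
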